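\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}

\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Rect}{\operatorname{Rect}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of clairvoyant embedding in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \(m\)-embedding of one infinite 0-1 sequence into another is an occurrence of
the first as a subsequence of the second, with all gaps at most \(m\).
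G\'acs, and independently Basu and Sly, proved that for large \(m\) such an
embedding exists with positive probability between two independent coin-tossing
sequences.
We give a short, self-contained proof, which also shows that \(m=10^{6}\)
suffices.
The induction keeps track of just two probabilities per scale.
No hierarchy of obstacles is needed, because a stopping-time argument derives the
necessary control of all obstacles from the survival probability itself.
\end{abstract}

\section{Introduction}

The following question was raised in~\cite{GLR10}; see also~\cite{Grimmett09}.
Call a 0-1 sequence \(y=(y(1),y(2),\dots)\) \(m\)-\df{embeddable} into a 0-1
sequence \(x=(x(1),x(2),\dots)\) if there are integers
\(0=n_{0}<n_{1}<n_{2}<\cdots\) with
\[
  n_{i}-n_{i-1}\le m,\qquad x(n_{i})=y(i)\qquad\text{for all } i\ge 1 .
\]
Let \(X\) and \(Y\) be coin-tossing sequences, that is, sequences of independent
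uniform bits.
If they are independent of each other, can \(m\) be chosen so that \(Y\) is
\(m\)-embeddable into \(X\) with positive probability?
G\'acs~\cite{GacsEmbed} and Basu and Sly~\cite{BasuSly} showed that it can; both
papers also report independent work of Sidoravicius.
We give a new proof, of the following explicit form of their theorem.

\begin{theorem}\label{thm:main}
Let \(m\ge 10^{6}\).
If \(X\) and \(Y\) are independent, then \(Y\) is \(m\)-embeddable into \(X\) with
probability at least \(1-2^{-m/1000}\).
\end{theorem}

The constants are not optimized.
Exponential decay is the right order, though: with probability \(2^{-m}\), even
\(Y(1)\) cannot be placed.
An argument of Sly, recorded in~\cite{GacsEmbed}, removes the assumption of
independence.

\begin{theorem}\label{thm:non-indep}
Let \(m\ge 10^{6}\).
Under any joint distribution of the coin-tossing sequences \(X\) and \(Y\), the
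sequence \(Y\) is \(m^{2}\)-embeddable into \(X\) with probability at least
\(1-2^{1-m/1000}\).
\end{theorem}
\begin{proof}
Take a third coin-tossing sequence \(Z\), independent of the pair \((X,Y)\).
Apply Theorem~\ref{thm:main} to embed \(Y\) into \(Z\) and \(Z\) into \(X\), and
compose the two embeddings.
\end{proof}

Embeddings correspond to paths in an oriented percolation in the plane, whose
columns are governed by \(X\) and whose rows are governed by \(Y\).
A rare pattern in either sequence obstructs an entire strip of the plane.
Such strips occur in all degrees of difficulty, and nearby ones combine into worse
ones.
Most of the work in the earlier proofs goes into controlling this.
G\'acs, building on~\cite{GacsWalks}, carries a system of ranked walls, holes,
traps and clean points from each scale to the next.
Basu and Sly cut the sequences into nested blocks of random length, and carry from
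scale to scale a power-law tail bound for the conditional probability that a given
block can be matched.
For the related model of stretched lattices, Hil\'ario, S\'a, Sanchis and
Teixeira~\cite{HSST} simplified the renormalization by using fixed intervals, but
these still carry recursively defined difficulty labels.

Our main observation is that the tail bound need not be carried along: it can be
recovered at each scale in a few lines.
Let \(s(x)\) be the probability of crossing a vertical strip from a given starting
point, given the word \(x\) that governs the strip.
This function is supermultiplicative.
If the origin starts a path of length \(n\) with probability close to 1, then a
random word of length \(n\) rarely has \(s<1/2\).
A word with \(s<4^{-r}\) must contain \(r\) successive subwords with \(s<1/2\), so
its probability is exponentially small in \(r\).
This is a power-law tail, with as large an exponent as we wish.
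It allows us to pass the obstacles of the current scale; passing them keeps the
survival probability close to 1 up to the next scale; and that gives the tail
bound again.
The geometry is also light, since with high probability there is only one strip to
pass at each scale.

Several ingredients come from earlier work.
The picture of walls, and the use of independence between two defects with
disjoint projections, are from~\cite{GacsWalks,GacsEmbed}.
Grouping \(X\) into blocks, measuring an obstacle by its conditional crossing
probability, and overcoming it by many attempts are all found in~\cite{BasuSly}.
Iterating stopping times to turn one bound into an exponential tail is a classical
device, familiar from the John--Nirenberg inequality~\cite{JN61}.
To our knowledge, its use to close the induction in this problem is new.
No result of these papers is used in the proof.

Section~\ref{sec:model} describes the percolation model.
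Section~\ref{sec:application} states the main lemma and derives
Theorem~\ref{thm:main} from it.
Section~\ref{sec:scale-up} introduces the objects used in one step of the
induction.
The probabilistic part of this step is in Section~\ref{sec:bounds}, and the
deterministic part is in Section~\ref{sec:approx}.
Section~\ref{sec:main-proof} puts them together.

\section{The percolation model}\label{sec:model}

\subsection{Notation}

A point of the plane is written \(u=(u_{1},u_{2})\), and the origin is written
\(0\).
Distances are measured in the norm \(|u|=\max(|u_{1}|,|u_{2}|)\).
A \df{lattice point} is an element of \(\bbZ_{+}^{2}\), where
\(\bbZ_{+}=\{0,1,2,\dots\}\); the lattice point \((i,j)\) lies in \df{column}
\(i\) and \df{row} \(j\).
If \(u\le v\) in both coordinates, put
\(\Rect(u,v)=[u_{1},v_{1}]\times[u_{2},v_{2}]\).
For a sequence \(\xi\), we write \(\xi(a,b]\) for the word
\(\xi(a+1)\cdots\xi(b)\).

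\subsection{Conditions on the random process}

Let \(\xi=(\xi(1),\xi(2),\dots)\) and \(\eta=(\eta(1),\eta(2),\dots)\) be
independent of each other, each an i.i.d.\ sequence of letters from a finite
alphabet.
Three directed edges leave each lattice point \(u\).
They lead to the points \(u+e\), where
\[
  e\in\{(1,1),\,(2,1),\,(1,2)\}.
\]
The edge with \(e=(1,1)\) is called \df{diagonal}.
Each edge is \df{open} or \df{closed}, subject to the following.

\begin{condition}\label{cond}\leavevmode
\begin{enumerate}
\item[(a)] The state of the edge from \(u\) to \(u+e\) is a function, the same for
all \(u\), of \(e\) and the words \(\xi(u_{1},u_{1}+e_{1}]\) and
\(\eta(u_{2},u_{2}+e_{2}]\).
\item[(b)] If any edge leaving \(u\) is open, then the diagonal edge leaving \(u\)
is open.
\item[(c)] Given any value of \(\xi(1)\), the diagonal edge leaving the origin is
open with conditional probability at least \(1/2\).
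The same holds given any value of \(\eta(1)\).
\end{enumerate}
\end{condition}

The parameter of the model is
\[
  \eps=\Prob\{\text{some edge leaving the origin is closed}\}.
\]
Exchanging the two coordinates, together with \(\xi\) and \(\eta\), gives a model
that satisfies the same condition and has the same \(\eps\).
So whatever we prove for columns also holds for rows.

\begin{definition}
A lattice point \(u\) \df{reaches} \(v\) if an open path, possibly with no edges,
leads from \(u\) to \(v\).
It reaches a set if it reaches some point of the set.
It is \(n\)-\df{alive} if it is the start of an open path with \(n\) edges.
\end{definition}

We will use three simple facts throughout.
\begin{itemize}
\item Every edge increases each coordinate by 1 or 2.
\item Whether \(u\) reaches \(v\) depends only on \(\xi(u_{1},v_{1}]\) and
\(\eta(u_{2},v_{2}]\).
Whether \(u\) is \(n\)-alive depends only on \(\xi(u_{1},u_{1}+2n]\) and
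\(\eta(u_{2},u_{2}+2n]\).
\item If \(u\) reaches column \(i'\), then it reaches every column \(i\) with
\(u_{1}\le i\le i'\).
Indeed, by Condition~\ref{cond}(b), an open edge jumping over column \(i\) can be
replaced by an open diagonal edge ending in it.
\end{itemize}

\subsection{The embedding model}

\begin{example}\label{xmp:base}
Let \(N=\lfloor m/900\rfloor\).
Cut \(X\) into consecutive blocks \(\xi(1),\xi(2),\dots\) of \(300N\) bits each,
and let \(\eta=Y\).
Declare the edge from \((i,j)\) to \((i,j)+e\) open if the word
\(Y(j,j+e_{2}]\), which has one or two letters, is a subsequence of the block
\(\xi(i+1)\).
\end{example}

\begin{lemma}\label{lem:base}
For \(m\ge 900\), Example~\ref{xmp:base} satisfies Condition~\ref{cond}, with
\(\eps\le 2^{-140N}\).
If an infinite open path starts at the origin, then \(Y\) is \(m\)-embeddable into
\(X\).
\end{lemma}
\begin{proof}
Parts (a) and (b) of the condition are clear.
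Part (c) holds because the diagonal edge leaving the origin is open whenever
\(Y(1)=X(1)\).
If neither half of the block \(\xi(1)\) is constant, then every two-letter word is
a subsequence of it.
Hence \(\eps\le 2\cdot 2^{1-150N}\le 2^{-140N}\).

Each edge of an infinite open path from the origin places the next one or two
letters of \(Y\) into a block of \(X\).
The first edge uses block 1, and from one edge to the next the index of the block
grows by 1 or 2.
So all gaps are at most \(3\cdot 300N\le m\).
\end{proof}

\section{Application to the theorem}\label{sec:application}

We will prove the following statement about the general model.

\begin{theorem}\label{thm:perc}
Let \(K_{0}\ge 2^{1002}\) be an integer.
If Condition~\ref{cond} holds and \(\eps\le K_{0}^{-140}\), then with probability
at least \(1-2/K_{0}\) an infinite open path starts at the origin.
\end{theorem}

Theorem~\ref{thm:main} follows from this and Lemma~\ref{lem:base}, with
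\(K_{0}=2^{N}\): for \(m\ge 10^{6}\) we have \(N\ge 1002\) and \(N-1\ge m/1000\).
From now on, the hypotheses of Theorem~\ref{thm:perc} are in force.

\begin{definition}[Scales and bad points]\label{def:bad}
For \(k\ge 0\), let
\[
  K_{k+1}=\lfloor K_{k}^{3/2}\rfloor,\qquad \ell_{k}=K_{k}^{8},\qquad
  D_{k}=K_{k}\ell_{k}=K_{k}^{9}.
\]
A lattice point \(u\) is \(k\)-\df{bad} if it is \(\ell_{k}\)-alive, and yet there
is a point \(v\) of the plane with
\[
  |v-u-(D_{k},D_{k})|\le 4\ell_{k}
\]
such that \(u\) reaches no point within distance \(\ell_{k}\) of \(v\).
Put
\[
  f_{k}=\Prob\{0\text{ is not }\ell_{k}\text{-alive}\},\qquad
  q_{k}=\Prob\{0\text{ is }k\text{-bad}\}.
\]
\end{definition}

Thus, from an \(\ell_{k}\)-alive point that is not \(k\)-bad, one can advance by
about \(D_{k}\) and steer a little on the way.
Every lattice point is \(k\)-bad with the same probability \(q_{k}\).

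\begin{lemma}[Main]\label{lem:main}
For all \(k\ge 0\),
\[
  f_{k}\le 2/K_{0}-1/K_{k},\qquad q_{k}\le K_{k}^{-120}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
The events that the origin is \(\ell_{k}\)-alive decrease with \(k\).
By the lemma, their intersection has probability at least \(1-2/K_{0}\).
On it, arbitrarily long open paths start at the origin.
Since out-degrees are finite, so does an infinite one.
\end{proof}

\section{The scale-up step}\label{sec:scale-up}

Fix \(k\).
We write \(K,\ell,D\) for the parameters of scale \(k\), and
\(K^{*},\ell^{*},D^{*}\) for those of scale \(k+1\).
``Bad'' will mean \(k\)-bad.
The step takes place in the square
\[
  B=[0,2D^{*}]^{2}.
\]
Since \(K\ge 2^{1002}\), we have
\[
  16K\le K^{*}\le K^{3/2},\qquad K^{12}/2\le\ell^{*}\le K^{12},
\]
and \(B\) contains at most \(K^{28}\) lattice points.
Other comparisons between powers of \(K\) will be used without comment.

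\begin{definition}[Walls]
A \df{vertical wall} is a strip \(\{u: c<u_{1}\le c+6D\}\), where \(c\) is an
integer.
A \df{horizontal wall} is a strip \(\{u: c<u_{2}\le c+6D\}\).
\end{definition}

To get through a vertical wall, we will approach it at \(K\) different heights,
and hope that one of these attempts can be continued far enough.

\begin{definition}[Dead ends]\label{def:dead-end}
For a lattice point \(p\) and \(h=1,\dots,K\), let \(Q_{h}(p)\) be the set of
lattice points within distance \(2D\) of \(p+(0,30Dh)\).
There is a \df{vertical dead end} at \(p\) if the origin reaches each of the sets
\(Q_{1}(p),\dots,Q_{K}(p)\), but none of the points that it reaches in these sets
is \(10D\)-alive.
A \df{horizontal dead end} is defined in the same way, with \(p+(30Dh,0)\).
\end{definition}

We will show that, with high probability, a single wall contains all the bad
points of \(B\) and there is no dead end in \(B\).
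Then we will show that in this case the origin is not \((k+1)\)-bad.

\section{Probability bounds}\label{sec:bounds}

\subsection{One wall is enough}

\begin{lemma}\label{lem:wall}
With probability at least \(1-K^{56}q_{k}^{2}\), some wall contains all the bad
points of \(B\).
\end{lemma}
\begin{proof}
Call two lattice points \df{separated} if they differ by at least \(2D\) in both
coordinates.
Since \(D+5\ell\le 2D\), whether \(u\) is bad depends only on
\(\xi(u_{1},u_{1}+2D]\) and \(\eta(u_{2},u_{2}+2D]\).
So two separated points are both bad with probability \(q_{k}^{2}\).
Outside an event of probability at most \(K^{56}q_{k}^{2}\), therefore, no two bad
points of \(B\) are separated.
Assume this.

If the first coordinates of the bad points of \(B\) differ pairwise by less than
\(4D\), then a vertical wall contains these points.
Otherwise, take bad points \(a,b\in B\) with \(|a_{1}-b_{1}|\ge 4D\).
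Then \(|a_{2}-b_{2}|<2D\).
Every bad point of \(B\) differs from one of \(a,b\) by at least \(2D\) in the
first coordinate, and hence differs from that one by less than \(2D\) in the
second.
So the second coordinates of the bad points of \(B\) differ pairwise by less than
\(6D\), and a horizontal wall contains these points.
\end{proof}

\subsection{Crossing a strip}

For a word \(x\) of length \(n\) in the alphabet of \(\xi\), define
\[
  s(x)=\Prob\{\text{the origin reaches column } n \mid \xi(0,n]=x\}.
\]
This is a probability over \(\eta\) alone.
The empty word has \(s=1\), and by Condition~\ref{cond}(c) a single letter has
\(s\ge 1/2\).

\begin{lemma}\label{lem:supermult}
For all words \(x,x'\) we have \(s(x)\ge s(xx')\ge s(x)s(x')\).
\end{lemma}
\begin{proof}
Let \(x,x'\) have lengths \(n,n'\), and fix a value of \(\xi\) that begins with
\(xx'\).
If the origin reaches column \(n+n'\), then it reaches column \(n\).
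This gives the first inequality.
For the second, let \(\tau\) be the least \(j\) such that the origin reaches
\((n,j)\), or \(\infty\) if there is none.
The event \(\tau=j\) depends only on \(\eta(0,j]\).
Given this event, the point \((n,j)\) therefore reaches column \(n+n'\) with
probability \(s(x')\).
Sum over \(j\), using \(\Prob\{\tau<\infty\}=s(x)\).
\end{proof}

The next lemma is the key to the proof.
It takes the place of the ranks of~\cite{GacsEmbed} and of the recursive tail
estimate of~\cite{BasuSly}.

\begin{lemma}[Tail bound]\label{lem:tail}
Suppose that the origin is \(n\)-alive with probability at least \(1-2^{-1001}\).
Then for all \(0<\alpha\le 1\),
\[
  \Prob\{s(\xi(0,n])<\alpha\}\le(4\alpha)^{500}.
\]
\end{lemma}
\begin{proof}
Call a word \(x\) \df{hard} if \(s(x)<1/2\).
If the origin is \(n\)-alive, then it reaches column \(n\).
So the expected value of \(1-s(\xi(0,n])\) is at most \(2^{-1001}\), and Markov's
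inequality gives
\[
  \Prob\{\xi(0,n]\text{ is hard}\}\le 2^{-1000}=4^{-500}.
\]

Cut \df{pieces} off the sequence \(\xi\) one after another, each time taking the
shortest hard prefix of what remains; stop if there is none.
By Lemma~\ref{lem:supermult}, extensions of hard words are hard.
So the probability that the first piece exists and has length at most \(n\) is at
most \(4^{-500}\).
The cuts are made at stopping times of the i.i.d.\ sequence \(\xi\), so the same
bound holds for each later piece, conditionally on the earlier ones.
Hence, for \(r\ge 1\), the probability that \(r\) or more pieces are completed
within \(\xi(0,n]\) is at most \(4^{-500r}\).

A piece consists of a word that is not hard, followed by one letter.
By Lemma~\ref{lem:supermult}, it has \(s\ge 1/4\).
If fewer than \(r\) pieces are completed within \(\xi(0,n]\), then this word
consists of at most \(r-1\) pieces followed by a word that is not hard.
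By the same lemma, it then has \(s\ge 4^{-r}\).
We have shown that
\[
  \Prob\{s(\xi(0,n])<4^{-r}\}\le 4^{-500r},
\]
which is also trivially true for \(r=0\).
Now choose \(r\ge 0\) with \(4^{-r-1}<\alpha\le 4^{-r}\).
\end{proof}

\subsection{Dead ends are rare}

\begin{lemma}\label{lem:dead-end}
If \(f_{k+1}\le 2^{-1001}\), then the probability of a dead end at some lattice
point of \(B\) is at most \(K^{-200}\).
\end{lemma}
\begin{proof}
Consider a vertical dead end at a fixed point \(p\), and write \(Q_{h}=Q_{h}(p)\).
The sets \(Q_{h}\) together meet at most \(4D+1\le K^{10}\) columns.
Since \(20D\le\ell^{*}\), Lemma~\ref{lem:tail} applies with \(n=20D\).
Outside an event of probability at most
\(K^{10}(4K^{-1/2})^{500}\le K^{-239}\), it gives
\[
  s(\xi(i,i+20D])\ge K^{-1/2}\qquad\text{for each of these columns } i .
\]
Fix a value of \(\xi\) with this property, so that only \(\eta\) remains random.
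A path that advances by \(20D\) columns has at least \(10D\) edges.
So every point of every \(Q_{h}\) is \(10D\)-alive with probability at least
\(K^{-1/2}\).

If the origin reaches \(Q_{h}\), let \(z^{h}\) be the lowest point that it reaches
there, the leftmost one in case of a tie.
Let \(A_{h}\) be the event that \(z^{h}\) exists and is not \(10D\)-alive.
A vertical dead end at \(p\) implies \(A_{1}\cap\dots\cap A_{K}\).
The event \(A_{h}\) depends only on \(\eta(0,p_{2}+30Dh+22D]\), while the lowest
row of \(Q_{h+1}\) is \(p_{2}+30Dh+28D\).
Hence for each \(z\in Q_{h}\), the event
\[
  A_{1}\cap\dots\cap A_{h-1}\cap\{z^{h}=z\}
\]
depends only on \(\eta(0,z_{2}]\).
It is thus independent of whether \(z\) is \(10D\)-alive.
Summing over \(z\), we get
\[
  \Prob(A_{1}\cap\dots\cap A_{h})\le(1-K^{-1/2})\,\Prob(A_{1}\cap\dots\cap A_{h-1}),
\]
and so \(\Prob(A_{1}\cap\dots\cap A_{K})\le e^{-\sqrt K}\le K^{-239}\).

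Altogether, a vertical dead end at \(p\) has probability at most \(2K^{-239}\).
By symmetry, so does a horizontal one.
Summing over \(p\in B\) gives at most \(4K^{28-239}\le K^{-200}\).
\end{proof}

\section{The approximation lemma}\label{sec:approx}

This section is deterministic.

\subsection{Following a segment}

Call a vector \(w\) \df{admissible} if
\[
  |w_{1}-w_{2}|\le(w_{1}+w_{2})/K .
\]
The coordinates of such a vector are nonnegative.

\begin{lemma}\label{lem:segment}
Let \(u\) be \(\ell\)-alive and \(w\) admissible.
If \(\Rect(u,u+w)\) contains no bad point, then \(u\) reaches a point within
distance \(2D\) of \(u+w\).
\end{lemma}
\begin{proof}
Since \(D/K=\ell\), we can write \(w=Td\) with \(T\ge 0\) and
\(|d-(D,D)|\le\ell\).
Put \(v^{t}=u+td\).
We claim that for \(t=0,1,\dots,\lfloor T\rfloor\), the point \(u\) reaches an
\(\ell\)-alive point \(u^{t}\) with \(|u^{t}-v^{t}|\le 3\ell\).
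The lemma follows, since \(u^{\lfloor T\rfloor}\) is then within
\(3\ell+|d|\le 2D\) of \(u+w\).

Take \(u^{0}=u\), and suppose that \(u^{t}\) has been found for some
\(t<\lfloor T\rfloor\).
Both coordinates of \(d\) exceed \(3\ell\), so \(u\le u^{t}\le v^{t+1}\le u+w\).
Hence \(u^{t}\) is not bad.
As \(|v^{t+1}-u^{t}-(D,D)|\le 4\ell\), an open path leads from \(u^{t}\) to within
distance \(\ell\) of \(v^{t+1}\).
This path advances by at least \(D-5\ell\ge 2\ell\) columns, so it has at least
\(\ell\) edges.
Let \(u^{t+1}\) be its vertex \(\ell\) edges before the end.
This point is \(\ell\)-alive, and is within \(2\ell+\ell\) of \(v^{t+1}\).
\end{proof}

\subsection{Passing the wall}

\begin{lemma}[Approximation]\label{lem:approx}
Suppose that some wall contains all the bad points of \(B\), and that there is no
dead end at any lattice point of \(B\).
Then the origin is not \((k+1)\)-bad.
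\end{lemma}
\begin{proof}
By symmetry, we may assume that the wall is \(\{u: c<u_{1}\le c+6D\}\).
Suppose that the origin is \(\ell^{*}\)-alive, and let
\(|v-(D^{*},D^{*})|\le 4\ell^{*}\).
We must show that the origin reaches a point within distance \(\ell^{*}\) of
\(v\).
Since \(v_{1}+v_{2}\ge D^{*}=K^{*}\ell^{*}\) and \(K^{*}\ge 16K\), we have
\begin{equation}\label{eq:slack}
  |v_{1}-v_{2}|\le 8\ell^{*}\le(v_{1}+v_{2})/(2K).
\end{equation}
So the nonnegative multiples of \(v\) are admissible, with a factor of 2 to spare.

It is enough to find a point \(p\) on the segment from \(0\) to \(v\), and an
\(\ell\)-alive point \(z\) reached by the origin, such that
\begin{equation}\label{eq:goal}
  |z-p|\le\ell^{*}/2,\qquad \Rect(z,z+v-p)\text{ is disjoint from the wall.}
\end{equation}
Indeed, this rectangle then lies in \(B\), so it contains no bad point.
By Lemma~\ref{lem:segment}, the point \(z\) reaches a point within \(2D\) of
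\(z+v-p\), and thus within \(2D+\ell^{*}/2\le\ell^{*}\) of \(v\).
There are three cases.

\medskip\noindent
\emph{1. The wall is beyond the target: \(c\ge v_{1}\).}
Take \(p=z=0\).

\medskip\noindent
\emph{2. The wall is close to the origin: \(c\le\ell^{*}/8\).}
Take an open path with \(\ell^{*}\) edges from the origin, and let \(z\) be its
vertex after \(\lfloor\ell^{*}/4\rfloor\) edges.
Then \(z\) is \(\ell\)-alive, \(|z|\le\ell^{*}/2\), and
\(z_{1}\ge\lfloor\ell^{*}/4\rfloor>c+6D\).
So~\eqref{eq:goal} holds with \(p=0\).

\medskip\noindent
\emph{3. The wall is in between: \(\ell^{*}/8<c<v_{1}\).}
Let \(p\) be the point of the segment with \(p_{1}=c\), and let
\(\bar p=(c,\lfloor p_{2}\rfloor)\).
For \(h=1,\dots,K\), the point \(p^{h}=\bar p+(0,30Dh)\) is obtained by moving
\(p\) upward by at most \(30DK=30K^{10}\).
Since \(p_{1}+p_{2}\ge c>K^{12}/16\), this amount is less than
\((p_{1}+p_{2})/(2K)\).
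Together with~\eqref{eq:slack}, this shows that the vector \(p^{h}\) is
admissible.
The rectangle \(\Rect(0,p^{h})\) lies in \(B\) and to the left of the wall.
By Lemma~\ref{lem:segment}, the origin therefore reaches \(Q_{h}(\bar p)\), for
every \(h\).

There is no vertical dead end at \(\bar p\), so the origin reaches a
\(10D\)-alive point in one of these sets.
Take an open path with \(10D\) edges from that point, and let \(z\) be its vertex
after \(9D\) edges.
Then \(z\) is \(\ell\)-alive, and
\[
  z_{1}\ge c-2D+9D>c+6D,\qquad |z-p|\le 30K^{10}+2D+18D\le\ell^{*}/2 .
\]
So~\eqref{eq:goal} holds in this case too.
\end{proof}

\section{Proof of the main lemma}\label{sec:main-proof}

We use induction on \(k\).

Let \(k=0\).
The square \([0,2D_{0}]^{2}\) contains at most \(K_{0}^{20}\) lattice points.
Outside an event of probability at most \(K_{0}^{20}\eps\le K_{0}^{-120}\), all
edges leaving these points are open.
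In that case the origin is \(\ell_{0}\)-alive.
It also reaches every lattice point \((a,b)\) of the square with
\(a/2\le b\le 2a\): if, say, \(a\ge b\), then use \(a-b\) steps \((2,1)\) and
\(2b-a\) steps \((1,1)\).
This includes all lattice points within distance \(5\ell_{0}\) of
\((D_{0},D_{0})\), so the origin is not \(0\)-bad.
Thus \(f_{0},q_{0}\le K_{0}^{-120}\), which gives both bounds.

Assume both bounds for \(k\), and use the notation of Section~\ref{sec:scale-up}.
We first bound \(f_{k+1}\).
Suppose that the origin is \(\ell\)-alive and that \(B\) contains no bad point.
Lemma~\ref{lem:segment}, with \(w=(D^{*},D^{*})\), gives an open path from the
origin that advances by at least \(D^{*}-2D\ge 2\ell^{*}\) columns.
So the origin is \(\ell^{*}\)-alive.
Hence
\[
  f_{k+1}\le f_{k}+K^{28}q_{k}\le 2/K_{0}-1/K+K^{-92}\le 2/K_{0}-1/K^{*}.
\]
In particular \(f_{k+1}\le 2^{-1001}\), so Lemma~\ref{lem:dead-end} applies.
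Combining it with Lemmas~\ref{lem:wall} and~\ref{lem:approx}, we get
\[
  q_{k+1}\le K^{56}q_{k}^{2}+K^{-200}\le K^{-184}+K^{-200}\le K^{-180}
  \le(K^{*})^{-120}.
\]
This completes the proof of Lemma~\ref{lem:main}, and with it the proofs of all
three theorems.
\qed

\section{Conclusions}

The argument never examines why a word is hard to cross.
It uses only Condition~\ref{cond}, so it applies to other problems of the same
kind.
For example, it gives the theorem of G\'acs~\cite{GacsCompat} on Winkler's
compatible sequences.
Let all letters of \(\xi\) and \(\eta\) be bits, equal to 1 with probability
\(\rho\le 1/2\).
Declare the diagonal edge leaving \((i,j)\) open unless
\(\xi(i+1)=\eta(j+1)=1\).
Declare the edge with step \((2,1)\) open if, in addition, \(\xi(i+2)=0\), and the
edge with step \((1,2)\) open if, in addition, \(\eta(j+2)=0\).
Condition~\ref{cond} holds, with \(\eps\le 4\rho\).
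An infinite open path from the origin specifies zeros to be deleted from the two
sequences, after which they never have a 1 in the same position.
By Theorem~\ref{thm:perc}, for small \(\rho\) such a path exists with positive
probability.

We have not treated the clairvoyant scheduling problem of~\cite{GacsWalks} or the
rough isometries of~\cite{BasuSly}; their natural formulations do not satisfy
Condition~\ref{cond} as it stands.
For the embedding problem, it is shown in~\cite{GLR10} that \(m=2\) is not enough.
The smallest sufficient \(m\) is presumably much closer to 2 than to \(10^{6}\).

\end{document}
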